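\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Minkowski Problems in a Fixed Combinatorial Type]{You Can't Always Get (the Facets) You Want}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical and the logarithmic Minkowski problems prescribe the facet areas and the cone volumes of a convex polytope, but not its combinatorial type. We ask whether every type can be realized with facets of equal area, or of equal cone volume, when the normals may be chosen freely. The answer is negative in every dimension $n\geq 3$, even if equality is only required up to an arbitrary constant factor. In $\R^3$ there are both simple and simplicial counterexamples, and for areas almost every type in these two classes is one.
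\end{abstract}

\maketitle

\section{Introduction}
We begin with Minkowski's existence theorem in its discrete form. Let $Q\subset\R^n$ be an $n$-polytope; polytopes are always convex. For a facet $F$, write $|F|$ for its $(n-1)$-dimensional volume, or \textit{area}, $u_F$ for its outer unit normal, and $a_F=|F|u_F$ for its \textit{area vector}. Distinct vectors $u_1,\dots,u_N\in\s^{n-1}$ and numbers $\alpha_1,\dots,\alpha_N>0$ are the facet normals and facet areas of an $n$-polytope precisely when two conditions hold \cite[Section 8.2]{Sch}:
\begin{enumerate}
\item the vectors $u_i$ span $\R^n$;
\item $\sum_i\alpha_iu_i=0$.
\end{enumerate}
The logarithmic Minkowski problem replaces the areas with the \textit{cone volumes}
\[
V_F(o)=\vol_n\big(\conv(F\cup\{o\})\big),
\]
where $o$ is an interior point of $Q$. It was solved for even data by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}, and for normals in general position by Zhu \cite{Zhu}. By Zhu's theorem, any $N\geq n+1$ positive numbers are the cone volumes of some polytope.

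These theorems do not say which facets of the solution meet. Let us therefore prescribe the combinatorics instead of the normals. A \textit{realization} of a polytope $P$ is a polytope together with an isomorphism of its face lattice with that of $P$. The basic case of the resulting problem is the following.
\begin{quote}
\textit{Does every polytope have a realization whose facets all have the same area, or all have the same cone volume?}
\end{quote}

In $\R^3$, realizations are quite flexible: for instance, the shape of one facet can be chosen at will \cite{BG}. Some metric requirements are nevertheless obstructed. Steinitz found types that cannot be inscribed in a sphere (see \cite[Section 13.5]{Gru}), and Eppstein \cite{Epp} used iterated Kleetopes to obtain simplicial types that cannot be built from isosceles triangles.

The closest earlier work concerns the planar version of our question. Ringel \cite{Rin} constructed a plane triangulation with no straight-line drawing in which all bounded faces have equal area; see Kleist \cite{Kle} for further obstructions. In contrast, Thomassen \cite{Tho} proved that the face areas of a plane cubic graph can be prescribed arbitrarily, if the faces need not be convex. Neither result decides the question for polytopes. A drawing of a triangulation with $v$ vertices in a fixed triangle has $2v-6$ parameters, which is exactly the number of independent areas. A simplicial $3$-polytope has $3v-6$ parameters and only $2v-4$ facets, and a simple one with $N$ facets has $3N-6$ parameters. We show that this surplus does not suffice even for an approximate solution.

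\begin{theorem}\label{t:three}
For every $C\geq1$, there are a simple $3$-polytope and a simplicial $3$-polytope such that every realization $Q$ of either one satisfies
\begin{equation}\label{eq:spread}
\max_F|F|>C\min_F|F|\qquad\text{and}\qquad \max_FV_F(o)>C\min_FV_F(o)
\end{equation}
for every interior point $o$ of $Q$.
\end{theorem}

In particular, a uniform discrete measure is never the surface area measure or the cone-volume measure of a polytope of these types, wherever its atoms are placed. The idea is to repeat a planar obstruction many times in a polytope whose shadow boundaries are all short. In each realization, some copy is then missed by several shadow boundaries at once, and that copy is flat enough for the planar obstruction to apply.

The paper is organized as follows. Section~\ref{sec:frame} isolates two properties of a combinatorial type, \eqref{A} and \eqref{B}, and states our main result, Theorem~\ref{t:main}. It also states the extension of Theorem~\ref{t:three} to all dimensions, Theorem~\ref{t:high}. We prove the main result in Section~\ref{sec:main} and construct the polytopes in Section~\ref{sec:build}. Section~\ref{sec:remarks} closes with remarks on how frequent and how large the failure is.

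\section{A Common Framework}\label{sec:frame}

\subsection{Lights and shadows}
Let $h_Q$ be the support function of $Q$. To a facet $F$ we attach the affine function
\[
\ell_F(x)=h_Q(u_F)-\ip{x}{u_F},
\]
which is non-negative on $Q$ and vanishes on $F$. A \textit{light} is either a point $w\in\R^n$ or a direction $w\neq0$. The facet $F$ is \textit{lit} by the point $w$ if $\ell_F(w)<0$, and by the direction $w$ if $\ip{u_F}{w}>0$. Otherwise, $F$ is \textit{dark}. In both cases, there is a linear functional $\lambda$ on the space of affine functions, depending only on the light, such that
\begin{equation}\label{eq:light}
F\text{ is lit}\iff\lambda(\ell_F)>0.
\end{equation}
A light \textit{splits} a set of facets if the set contains a lit facet and a dark one. Two facets are \textit{adjacent} if they share a ridge. We record a classical fact about shadow boundaries.

\begin{lemma}\label{l:shadow}
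Fix a light and a proper face $\sigma$ of $Q$, possibly empty. Among the facets containing $\sigma$, the lit ones are connected under adjacency, and so are the dark ones. In particular, if $n=3$, the edges between lit and dark facets form a simple cycle, unless there are none.
\end{lemma}

\begin{proof}
Place the origin inside $Q$. The facets containing $\sigma$ correspond to the vertices $u_F/h_Q(u_F)$ of a face of the polar polytope, and adjacency corresponds to the edges of that face. The lit facets give the vertices in an open half-space. From any vertex of a polytope there is a monotone edge path to the face on which a given linear function is maximal. Hence the vertices in an open or closed half-space induce a connected graph.

If both classes are non-empty, the edges between them therefore form a minimal edge cut. The planar dual of a minimal edge cut is a simple cycle.
\end{proof}

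\subsection{Patches and their properties}
A \textit{patch} of a polytope $P$ is a non-empty set of facets. Consider a family of $m$ patches, which may overlap, and let $\varepsilon>0$ and $M\geq1$.

\begin{itemize}
\item The family has property \eqref{A} with constant $\varepsilon$ if, in every realization of $P$,
\begin{equation}\label{A}
\text{each light splits at most }\varepsilon m\text{ of the patches.}\tag{$\mathbf A$}
\end{equation}
\item The family has property \eqref{B} with constant $M$ if the following holds in every realization of $P$. Whenever one of the patches $\mathcal P$ and a vector $e$ satisfy $\ip{a_F}{e}>0$ for all $F\in\mathcal P$, one has
\begin{equation}\label{B}
\max_{F\in\mathcal P}\ip{a_F}{e}\geq M\min_{F\in\mathcal P}\ip{a_F}{e}.\tag{$\mathbf B$}
\end{equation}
\end{itemize}

Property \eqref{B} concerns flat subdivisions. Indeed, if $\ip{a_F}{e}>0$, each point of $F$ is the last point of $Q$ on its line in direction $e$. The orthogonal projection $\pi$ onto $e^\perp$ is thus injective on the union of these facets, and $|\pi F|=\ip{a_F}{e}/|e|$.

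Our main result passes from flat subdivisions to arbitrary realizations. It allows area vectors to be measured in any norm, and so it also covers the Busemann and Holmes--Thompson areas of any normed space.

\begin{theorem}\label{t:main}
Let $P$ be an $n$-polytope with $N$ facets, carrying a family of $m$ patches with properties \eqref{A} and \eqref{B}. Let $Q$ be a realization of $P$.
\begin{enumerate}
\item For every norm $\|\cdot\|$ on $\R^n$, at least $(1-n\varepsilon)m$ of the patches contain facets $F,G$ with $\|a_F\|\geq (M/n)\|a_G\|$.
\item Suppose that
\begin{equation}\label{eq:small}
\varepsilon\big(n+2^n\log_2(n^2MN)\big)<1.
\end{equation}
Then $\max_FV_F(o)\geq (M/2)\min_FV_F(o)$ for every interior point $o$ of $Q$.
\end{enumerate}
\end{theorem}

\subsection{Higher dimensions}
For $n\geq4$, we will obtain \eqref{A} from free sums of polygons and \eqref{B} from a rank bound. This gives the following statement.

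\begin{theorem}\label{t:high}
For every $n\geq3$ and $C\geq1$, there is a simplicial $n$-polytope all of whose realizations satisfy \eqref{eq:spread} for every interior point $o$.
\end{theorem}

Regular polygons show that the restriction $n\geq3$ is necessary.

\section{Shine a Light: The Main Result}\label{sec:main}
The point $o$ may be very close to the boundary, so we first bound its distances from the facet hyperplanes. As in the compactness argument of \cite{BLYZ}, the normalization comes from John's theorem. Let $B_2^n$ denote the Euclidean unit ball.

\begin{lemma}\label{l:john}
Let $Q$ have $N$ facets and contain the origin in its interior, and suppose that $c+B_2^n\subset Q\subset c+nB_2^n$ for some $c$. If $\max_FV_F(0)\leq M\min_FV_F(0)$, then every facet satisfies
\[
\frac{2}{MN}\leq h_Q(u_F)\leq 2n.
\]
\end{lemma}

\begin{proof}
The upper bound holds because $Q$ has diameter at most $2n$. Since $Q$ has width at least $2$ in direction $u_F$, it contains a pyramid over $F$ of height $2$. Consequently,
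\[
\frac{|F|\,h_Q(u_F)}{n}=V_F(0)\geq\frac{\vol_n(Q)}{MN}\geq\frac{2|F|}{nMN}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) Let $w_1,\dots,w_n$ be dual to an Auerbach basis of the norm. Then
\[
\|a\|\leq\sum_{i=1}^n|\ip{a}{w_i}|\leq n\|a\|\qquad\text{for all }a\in\R^n.
\]
By \eqref{A}, at least $(1-n\varepsilon)m$ patches are split by none of the directions $w_i$. For such a patch, there are signs $s_i\in\{-1,1\}$ with $s_i\ip{a_F}{w_i}\geq0$ for all its facets. With $e=\sum_is_iw_i$, these facets satisfy
\[
0<\|a_F\|\leq\ip{a_F}{e}\leq n\|a_F\|.
\]
Property \eqref{B} gives the claim.

(2) Suppose that the conclusion fails for some $o$. Affine maps preserve realizations and ratios of volumes. By John's theorem, we may thus assume that $o=0$ and that Lemma~\ref{l:john} applies. The numbers $t_F=h_Q(u_F)/\|u_F\|_1$ then lie in $[t_0,2n]$, where $t_0=2/(MN\sqrt n)$. Put
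\[
L=\lfloor\log_2(2n/t_0)\rfloor\leq\log_2(n^2MN).
\]
Take as lights the $n$ coordinate directions and the points
\[
2^jt_0\,s,\qquad 1\leq j\leq L,\quad s\in\{-1,1\}^n.
\]
By \eqref{A} and \eqref{eq:small}, some patch $\mathcal P$ is split by none of them.

The coordinate directions provide $s\in\{-1,1\}^n$ such that $\ip{u_F}{s}=\|u_F\|_1$ for all $F\in\mathcal P$. A facet of $\mathcal P$ is therefore lit by the point $2^jt_0s$ exactly when $t_F<2^jt_0$. Since none of these points splits $\mathcal P$, the numbers $t_F$, $F\in\mathcal P$, are within a factor $2$ of each other. Finally,
\[
nV_F(0)=t_F\ip{a_F}{s}\qquad\text{for }F\in\mathcal P.
\]
Property \eqref{B} with $e=s$ now yields two cone volumes with ratio at least $M/2$, a contradiction.
\end{proof}

\section{Tumbling Dice: Building the Polytopes}\label{sec:build}
Throughout this section, $M$ is a positive integer. When checking \eqref{B}, we write $\mu$ and $\Lambda$ for the smallest and the largest value of $|\pi F|$ on the patch. We use the following consequence of the Jordan--Brouwer theorem without further comment. If a continuous injection of an $(n-1)$-ball into $\R^{n-1}$ maps its boundary onto the boundary of a simplex, then its image is that simplex.

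\subsection{Six points in the plane}
As in Ringel's example \cite{Rin}, the planar obstruction comes from the octahedron. We need a quantitative form of it, which rests on the Erd\H{o}s--Debrunner inequality \cite{Deb}. Write $[xyz]$ for the area of $\conv\{x,y,z\}$.

\begin{lemma}\label{l:six}
If $a,b,c$ lie in a triangle $xyz$, then
\[
\min\{[xbc],[yca],[zab]\}\leq[abc]+4\big([ayz]+[bzx]+[cxy]\big).
\]
\end{lemma}

\begin{proof}
Normalize $[xyz]=1$. Suppose first that the points lie on the sides:
\[
a=(1-r)y+rz,\qquad b=(1-s)z+sx,\qquad c=(1-t)x+ty.
\]
The three corner areas are $X=t(1-s)$, $Y=r(1-t)$, and $Z=s(1-r)$. Hence
\[
D:=[abc]=1-X-Y-Z=rst+(1-r)(1-s)(1-t)\geq2\sqrt{XYZ}.
\]
If $X,Y,Z>D$, the largest of them exceeds $1/4$. Then $XYZ>D^2/4$, which is impossible. Thus $\min\{X,Y,Z\}\leq D$.

In general, write $a=(1-\alpha)a'+\alpha x$ with $a'$ on the side $yz$ and $\alpha=[ayz]$, and similarly for $b$ and $c$. The signed area of a triangle inside $xyz$ is affine in each vertex and lies in $[-1,1]$. Replacing $a,b,c$ with $a',b',c'$ therefore changes each of $[xbc]$, $[yca]$, $[zab]$, and $[abc]$ by at most $2([ayz]+[bzx]+[cxy])$. The first case finishes the proof.
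\end{proof}

\subsection{Simple polytopes}
We rely on a theorem of Gr\"unbaum and Motzkin \cite{GM}. There are constants $\kappa\geq1$ and $\alpha\in(0,1)$ such that, for infinitely many $m$, some simple $3$-polytope with $m$ vertices has no simple path, and hence no simple cycle, with more than $\kappa m^\alpha$ vertices.

Take such a polytope $P_0$, and modify it near each vertex $v$ as follows. Let $A_1,A_2,A_3$ be the facets at $v$. Truncate $v$, which creates a facet $D$ and three vertices. At each of these vertices, perform a series of $13M$ truncations: cut off the vertex itself, and afterwards always a vertex created by the previous cut. The result is a simple polytope $P$.

The \textit{cluster} of $v$ is the set of vertices of $P$ that replace $v$. It is connected, and it is joined to the rest of the graph by the three edges $A_i\cap A_j$. The patch of $v$ consists of $A_1,A_2,A_3$ and all the facets created at $v$.

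\begin{lemma}\label{l:simple}
These $m$ patches have property \eqref{A} with $\varepsilon=\kappa m^{\alpha-1}$, and property \eqref{B} with constant $M$.
\end{lemma}

\begin{proof}
Each patch is connected under adjacency, and every edge between two of its facets has an endpoint in its cluster. So, if a light splits a patch, the cycle from Lemma~\ref{l:shadow} meets the corresponding cluster. If this cycle meets more than one cluster, it uses exactly two of the three edges leaving each cluster it meets. Contracting the clusters then produces a simple cycle of $P_0$. This proves \eqref{A}.

For \eqref{B}, let $x,y,z$ be the midpoints of the edges $A_2\cap A_3$, $A_3\cap A_1$, and $A_1\cap A_2$. Let $a,b,c$ be the midpoints of $D\cap A_1$, $D\cap A_2$, and $D\cap A_3$. The segments $yz\subset A_1$, $zx\subset A_2$, and $xy\subset A_3$ form a simple closed curve on the surface. It bounds a disc made of the facets created at $v$ and of parts of $A_1,A_2,A_3$. The projection $\pi$ is injective on this disc, so it maps the disc onto the triangle $\pi(xyz)$. In particular, this triangle contains $\pi a,\pi b,\pi c$. From now on we identify the six points with their projections.

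Apply the same reasoning to the facets $D,A_2,A_3$ and the points $x,b,c$. It shows that the triangle $xbc$ contains the projections of the $13M$ facets of one series. Hence $[xbc]\geq13M\mu$, and likewise for $[yca]$ and $[zab]$. By convexity, the triangles $abc$, $ayz$, $bzx$, and $cxy$ lie in $\pi D$, $\pi A_1$, $\pi A_2$, and $\pi A_3$, respectively. Lemma~\ref{l:six} gives $13M\mu\leq13\Lambda$.
\end{proof}

\subsection{Simplicial polytopes}
Let $n\geq3$. A \textit{filling} is the boundary complex of a simplicial $n$-polytope with one facet removed. Replacing a facet of a simplicial polytope with a filling produces the boundary complex of another simplicial polytope. This is the usual connected sum, in which the two polytopes are glued after a projective transformation; see \cite{Zie}. \textit{Stacking} on a facet is the special case in which the filling comes from a simplex.

Let $P_0$ be a simplicial $n$-polytope, and let $P$ be obtained by replacing every facet of $P_0$ with a filling. The fillings are our patches. The next lemma shows that the shadows on $P$ are controlled by those on $P_0$.

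\begin{lemma}\label{l:caps}
In any realization $Q$ of $P$, the vertices coming from $P_0$ span a realization $Q_0$ of $P_0$. If a light splits the filling of a facet $F$ of $Q_0$, then it splits the set formed by $F$ and its neighbors in $Q_0$.
\end{lemma}

\begin{proof}
Let $F$ be the convex hull of the $n$ vertices of $Q$ that correspond to a facet of $P_0$. Their proper subsets span faces of $Q$, but the whole set does not. Thus $F$ is an $(n-1)$-simplex and, as $Q$ is simplicial, $\aff F$ meets the interior of $Q$. The $(n-2)$-sphere $\partial Q\cap\aff F$ contains the sphere $\partial F$, so the two coincide.

The two components of $\partial Q\setminus\partial F$ therefore lie strictly on opposite sides of $\aff F$. One of them is the interior of the filling, and the other contains all remaining vertices outside $F$. Hence $F$ is a facet of $Q_0$. These facets already form an $(n-1)$-sphere, so $Q_0$ has no others.

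Let $F_1,\dots,F_n$ be the neighbors of $F$ in $Q_0$. On $\aff F$, the functions $\ell_{F_i}$ are positive multiples of the barycentric coordinates of $F$. Together with $\ell_F$, they form a basis of the affine functions. For a facet $G$ of $Q$ in the filling of $F$, write
\[
\ell_G=\beta\ell_F+\sum_{i=1}^n\beta_i\ell_{F_i}.
\]
Evaluation at the vertices of $F$ gives $\beta_i\geq0$. Next, $G$ has a vertex $p$ in the interior of the filling. By the previous paragraph, $\ell_F(p)<0$ and $\ell_{F_i}(p)>0$. Since $\ell_G(p)=0$, we get $\beta\geq0$. By \eqref{eq:light}, if $F,F_1,\dots,F_n$ are all lit or all dark, then $G$ is of the same kind.
\end{proof}

We now choose $P_0$. Let $K_0$ be a tetrahedron, and obtain $K_{j+1}$ by stacking on every facet of $K_j$. Then $K_j$ has $4\cdot3^j$ facets. As observed by Moon and Moser \cite{MM}, its cycles are short: they have at most $4\cdot2^j$ edges. Indeed, the new vertices of $K_{j+1}$ are pairwise non-adjacent, so at least half of the vertices of a simple cycle are old. Skipping the new ones leaves a simple cycle or an edge of $K_j$, and the bound follows by induction.

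Let $j\geq2$. If $n=2r$, let $P_0$ be the free sum of $r$ polygons with $2^j$ vertices. If $n=2r+3$, let $P_0$ be the free sum of $r$ such polygons and $K_j$. The boundary complex of $P_0$ is the join of the boundary complexes of the summands.

\begin{lemma}\label{l:A}
For this $P_0$ and any fillings, property \eqref{A} holds with
\[
\varepsilon=4r\,2^{-j}+2(2/3)^j.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:caps}, it suffices to bound the proportion of facets of $Q_0$ that have a neighbor of the opposite kind. A facet is a choice of one facet from each summand, and neighbors differ in a single summand. Fix the choices in all summands but one. They determine a face $\sigma$ whose link is the boundary of the remaining summand, and we apply Lemma~\ref{l:shadow} to $\sigma$.

If the link is a polygon, its lit edges form an arc. At most $4$ of its $2^j$ edges then have a neighbor of the opposite kind. If the link is $\partial K_j$, the edges between lit and dark triangles form a simple cycle of $K_j$, or there are none. At most $8\cdot2^j$ of the $4\cdot3^j$ triangles contain such an edge. Averaging over $\sigma$ and adding over the summands gives the bound.
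\end{proof}

It remains to choose the fillings. For $n=3$, let $T_0$ be a single triangle. To obtain $T_{k}$ for $k\geq1$, divide a triangle $xyz$ into the seven other faces of an octahedron,
\[
xcb,\quad yac,\quad zba,\qquad abc,\quad yza,\quad zxb,\quad xyc,
\]
and replace each of the first three with $T_{k-1}$. All seven triangles are listed with the orientation of $xyz$. The filling $T_k$ has $3^{k+1}-2$ triangles.

For $n\geq4$, start from the free sum of two octagons $p_1\dots p_8$ and $q_1\dots q_8$ and an $(n-4)$-simplex. Let $S$ be the vertex set of a fixed facet of the simplex. If $n=4$, omit the simplex and put $S=\emptyset$. With indices modulo $8$, consider the facets
\[
F_{il}=\conv\big(\{p_i,p_{i+1},q_l,q_{l+1}\}\cup S\big).
\]
Divide each of $F_{11},\dots,F_{77}$ into at least $6M$ simplices by repeated stacking, and remove $F_{88}$. Call this filling $U_M$.

\begin{lemma}\label{l:B}
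For $n=3$, the fillings $T_k$ have property \eqref{B} with constant $4^{k-1}/13$ when $k\geq3$. For $n\geq4$, the fillings $U_M$ have property \eqref{B} with constant $M$.
\end{lemma}

\begin{proof}
We identify vertices with their projections.

Let $n=3$. As $\pi$ is injective on the filling, the seven triangles keep the orientation of $xyz$. In barycentric coordinates with respect to $xyz$,
\[
\frac{[xcb]}{[xyz]}=c_yb_z-c_zb_y\leq c_yb_z,\qquad
\frac{[yac]}{[xyz]}\leq a_zc_x,\qquad
\frac{[zba]}{[xyz]}\leq b_xa_y.
\]
The product of the three bounds is $(a_ya_z)(b_zb_x)(c_xc_y)\leq4^{-3}$. So $[xyz]$ is at least four times the smallest corner area. By induction, every copy of $T_i$ inside the filling has projected area at least $4^i\mu$. At the outermost level of $T_k$, the last four triangles are facets. Lemma~\ref{l:six} thus gives $4^{k-1}\mu\leq13\Lambda$.

Let $n\geq4$. For $v\in e^\perp\cong\R^{n-1}$, put $\hat v=(v,1)\in\R^n$, and let $\hat S$ list the lifted points of $S$ in a fixed order. For $1\leq i,l\leq7$, set
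\[
d_{il}=\frac{1}{(n-1)!}\det(\hat p_i,\hat p_{i+1},\hat q_l,\hat q_{l+1},\hat S).
\]
Then $|d_{il}|=|\pi F_{il}|$. Hence $|d_{ii}|\geq6M\mu>0$, while $|d_{il}|\leq\Lambda$ for $i\neq l$. In particular, the vectors of $\hat S$ are independent, and $W=\R^n/\operatorname{span}\hat S$ has dimension $4$.

The number $d_{il}$ is a bilinear function of $\hat p_i\wedge\hat p_{i+1}$ and $\hat q_l\wedge\hat q_{l+1}$, viewed in the $6$-dimensional space $\bigwedge^2W$. The $7\times7$ matrix $(d_{il})$ is therefore singular, so it is not strictly diagonally dominant. For some $i$,
\[
6M\mu\leq|d_{ii}|\leq\sum_{l\neq i}|d_{il}|\leq6\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:three} and~\ref{t:high}]
Fix an integer $M>nC$. The simple polytopes of Lemma~\ref{l:simple} have $N=O(m)$ facets and $\varepsilon=\kappa m^{\alpha-1}$. Hence \eqref{eq:small} holds for large $m$.

In the simplicial case, use Lemma~\ref{l:B} to fix a filling with constant at least $M$. Then $\log N=O(j)$, whereas the constant $\varepsilon$ of Lemma~\ref{l:A} decays exponentially in $j$. Hence \eqref{eq:small} holds for large $j$.

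Since \eqref{eq:small} implies $n\varepsilon<1$, both inequalities in \eqref{eq:spread} follow from Theorem~\ref{t:main}.
\end{proof}

\section{Remarks on Typical and Extreme Types}\label{sec:remarks}
Our examples may look exceptional, but for areas the obstruction is local, and so it is typical. We use a theorem of Richmond and Wormald \cite{RW}. Given a simplicial $3$-polytope with one facet removed, the proportion of types of simplicial $3$-polytopes with $v$ vertices that contain this triangulated disc tends to $1$ as $v\to\infty$.

\begin{corollary}
Fix $C\geq1$. Among the types of simplicial $3$-polytopes with $v$ vertices, the proportion having a realization with $\max_F|F|\leq C\min_F|F|$ tends to $0$ as $v\to\infty$. The same holds for simple $3$-polytopes with $v$ facets.
\end{corollary}

\begin{proof}
Take one of the above polytopes $P$, with $M>3C$ and $(1-3\varepsilon)m>1$.

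Suppose that $P$ is simplicial. Almost every simplicial type contains $\partial P$ with one facet $F$ removed. Cut a realization along the plane of the triangle $F$, as in the proof of Lemma~\ref{l:caps}. This gives a realization of $P$ in which every facet other than $F$ is a facet of the original polytope. By Theorem~\ref{t:main}, some patch not containing $F$ has two facets with area ratio greater than $C$.

Suppose that $P$ is simple. By duality, almost every simple type arises from $P$ by replacing one vertex with a connected graph attached along the same three edges. This only enlarges one cluster. The proof of Lemma~\ref{l:simple} shows that the other $m-1$ patches keep property \eqref{B}, and that each light splits at most $\varepsilon m$ of them. Since $3\varepsilon m<m-1$, Theorem~\ref{t:main} applies.
\end{proof}

The unavoidable ratio can also grow faster than the number of facets.

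\begin{corollary}
There is a constant $c>0$ such that, for infinitely many $N$, some simplicial $3$-polytope with $N$ facets satisfies
\[
\max_F|F|\geq c\,N^{\log_34}\min_F|F|
\]
in every realization.
\end{corollary}

\begin{proof}
Take $P_0=K_5$, so that $3\varepsilon=6(2/3)^5<1$ in Lemma~\ref{l:A}, and use the fillings $T_k$. Then $N=972\,(3^{k+1}-2)$. By Lemma~\ref{l:B} and Theorem~\ref{t:main}, the ratio is at least $4^{k-1}/39$.
\end{proof}

For simplicial $3$-polytopes, the worst-case growth is polynomial. Pak and Wilson \cite{PW} showed that every plane triangulation with $v$ vertices is the projection of a convex polyhedral surface, with projected vertices in a $4v^3\times8v^5$ integer grid. Flattening that surface gives a realization with area ratio $O(N^8)$. We do not know the optimal exponent. We also do not know whether Theorem~\ref{t:high} holds for simple polytopes when $n\geq4$, since our proof of \eqref{A} for simple polytopes uses planarity.

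\end{document}
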